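\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\cf}{\mathfrak f}
\newcommand{\co}{\mathfrak o}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

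\title[Clutching and Newton polygons of cyclic covers]{A short proof of the clutching theorems for Newton polygons of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Mantovan, Pries and Tang proved two clutching theorems which produce Jacobians of smooth curves in prescribed Newton strata of PEL-type Shimura varieties. One treats the $\mu$-ordinary stratum and the other treats deeper strata. We give a short proof of both. It takes place on a single family of curves given by one equation, and it needs no compactification of a Hurwitz space or of a Shimura variety.

MSC classifications: 11G18, 11G20, 14G35, 14H10, 14H40.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $p\nmid m$ be a prime. In characteristic $p$, the Jacobians of the $\mu_m$-covers of $\PP$ with a given monodromy datum lie on a Shimura variety of PEL type. One would like to know which Newton strata of this variety they meet.

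Li, Mantovan, Pries and Tang \cite{LMPT} approach the question by induction. Two monodromy data $\gamma_1,\gamma_2$ satisfying an \emph{admissible} condition (A) can be clutched to form a third, $\gamma_3$. Under a \emph{balanced} condition (B), they show that the $\mu$-ordinary polygon occurs for $\gamma_3$ if it occurs for $\gamma_1$ and $\gamma_2$ \cite[Theorem 4.5]{LMPT}. Under a further \emph{compatible} condition (C), they show that a Newton stratum with a component of the expected codimension for $\gamma_2$ gives rise to one for $\gamma_3$ \cite[Theorem 6.11]{LMPT}. These theorems establish many cases of a conjecture of Oort on sums of Newton polygons. In this paper we reprove them under the same hypotheses.

\subsection{Comparison with earlier results}

The statements, and hypotheses (A), (B) and (C), are due to \cite{LMPT}. So is the general plan, which is to show that a Newton stratum is too large to lie in the boundary. That plan appears earlier in work of Faber and van der Geer \cite[Theorem 2.3]{FvdG} and of Pries \cite[Theorem 6.4]{Pries}. Our proof differs from that of \cite{LMPT} in four ways.

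\begin{enumerate}
\item An explicit family replaces the stack of admissible covers. Its base has only one boundary divisor, so there are no other degenerations to rule out. The three cases in the proof of \cite[Theorem 6.11]{LMPT} become one application of Krull's principal ideal theorem.
\item We apply purity to the finite part of the $p$-power torsion of the generalized Jacobian. Thus curves which are not of compact type require neither toroidal compactifications nor the work of Lan and Stroh on their Newton strata.
\item Hypothesis (B) says that two signatures can be sorted simultaneously, and the $\mu$-ordinary multiplicities are linear in the sorted signature. This observation replaces all of \cite[Section 5]{LMPT}.
\item Under hypothesis (C), clutching merely translates the gap between a polygon and the $\mu$-ordinary one. Since the codimension is computed from this gap, we do not have to match up intervals in two Kottwitz sets.
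\end{enumerate}

The tools are classical. The local form of our family at a node is that of Harris and Mumford \cite{HM}, and the finite part is Grothendieck's \cite[IX, \S2.2]{SGA7}. Iterating purity along a chain of polygons is a standard argument, used for example in \cite{HV} and \cite{LMPT}. Item (3) is the duality between sums and unions of partitions \cite[I, \S1]{Mac}. Item (4) extends the comparison of codimensions made in \cite[Theorem 6.4]{Pries} when slopes $0$ and $1$ are added.

More is now known about the open stratum. Lin, Mantovan and Singhal \cite{LMS} prove that the generic cover is $\mu$-ordinary when there are at most five branch points and $p$ is large. A recent preprint of Blache \cite{Blache} removes both restrictions through a $p$-adic analysis of character sums. His result includes the non-emptiness assertion of Theorem \ref{Tord}, but not Theorem \ref{Tmain}. We use neither paper.

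\subsection{Outline of main results}

Section \ref{Sprelim} states the general facts about Newton polygons that we quote, and extends specialization and purity to nodal curves. Section \ref{Sfamily} constructs the family. Sections \ref{Sord} and \ref{Snonord} prove the two parts of the following theorem. Here $\CH_i$ is the space of smooth covers with monodromy datum $\gamma_i$, $\Sh_i$ is the associated Shimura variety, and $u_i$ is its $\mu$-ordinary polygon. The integers $d_1,d_2,\epsilon$ are defined in Section \ref{Sdata}.

\begin{theorem}[Theorems \ref{Tord} and \ref{Tmain}]
Let $\gamma_1,\gamma_2$ be monodromy data of degrees $m_1,m_2$ satisfying {\rm (A)} and {\rm (B)}. Suppose that $\CH_1[u_1]$ is non-empty.
\begin{enumerate}
\item We have $u_3=u_1^{d_1}\oplus u_2^{d_2}\oplus\ord^\epsilon$. If $\CH_2[u_2]$ is non-empty, then so is $\CH_3[u_3]$.
\item Suppose also that $m_1\mid m_2$ and that {\rm (C)} holds. If $\CH_2[\nu]$ has an irreducible component of codimension $\codim(\Sh_2[\nu],\Sh_2)$, and $b=u_1^{d_1}\oplus\nu\oplus\ord^\epsilon$, then $\CH_3[b]$ has an irreducible component of codimension $\codim(\Sh_3[b],\Sh_3)$.
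\end{enumerate}
\end{theorem}

Iterating gives smooth curves of arbitrarily large genus with prescribed Newton polygon; see Corollaries \ref{Cord} and \ref{Cnonord}. The first of these is \cite[Theorem 1.2]{LMPT}.

\section{Notation and preliminaries}\label{Sprelim}

We work over $k=\overline{\FF}_p$. Points of a scheme need not be closed, and the codimension of a point is that of its closure.

\subsection{Newton polygons}

Identify the characters of $\mu_m$ with $\ZZ/m\ZZ$. An \emph{orbit} is an orbit of multiplication by $p$ on this set.

Let $X$ be a $p$-divisible group with $\mu_m$-action over an algebraically closed extension of $k$. Its \emph{signature} $\cf(\tau)$ is the dimension of the $\tau$-eigenspace of its cotangent space. The group $X$ is a product of factors $X_\co$ indexed by the orbits. The slopes of $X_\co$ are the entries of a non-decreasing list $\nu(\co)$, each repeated $|\co|$ times; \'etale groups have slope $0$. We set $\nu(\tau)=\nu(\co)$ for $\tau\in\co$, and call $\nu=(\nu(\tau))_\tau$ the \emph{Newton polygon} of $X$. The usual Newton polygon is the union of the lists $\nu(\tau)$ over all $\tau$.

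The sum $\nu\oplus\nu'$ is formed by merging the lists for each $\tau$. We write $\nu\le\nu'$ if, for each $\tau$, the lists have the same length and total, and the partial sums of $\nu(\tau)$ are at least those of $\nu'(\tau)$. We write $\ord$ for the list $(0,1)$.

Let $C$ be a connected nodal curve with $\mu_m$-action. Then $\Pic^0(C)$ is an extension of the Jacobian $A$ of the normalization by a torus $T$, whose character group is the first homology of the dual graph \cite[9.2, Example 8]{BLR}. The signature and Newton polygon of $C$ are by definition those of
\[X(C)=A[p^\infty]\times T[p^\infty]\times T[p^\infty]^\vee .\]
This group has a $\mu_m$-invariant principal polarization. Its connected part is the formal group of $\Pic^0(C)$.

\subsection{Cyclic covers and Hurwitz spaces}

A \emph{monodromy datum} is a triple $\gamma=(m,N,a)$, where $m\ge2$ is prime to $p$, $N\ge3$, and $a(1),\dots,a(N)$ are integers whose classes generate $\ZZ/m\ZZ$ and sum to zero. We allow $a(i)\equiv0$, so the generalized data of \cite{LMPT} are included.

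Let $\CH(\gamma)=\CM_{0,N}$, a smooth irreducible variety. It carries the family of smooth projective curves
\[C_t:\quad y^m=\prod_i (x-t_i)^{a(i)},\]
where $\mu_m$ acts on $y$, and a factor with $t_i=\infty$ is omitted. The signature $\cf$ of $C_t$ does not depend on $t$. Let $\CH(\gamma)[\nu]$ be the locus where $C_t$ has Newton polygon $\nu$.

\begin{remark}\label{Rimage}
The results of \cite{LMPT} are phrased using the image $Z^\circ(\gamma)$ of $\CH(\gamma)$ in $\CM_g$. The map $\CH(\gamma)\to Z^\circ(\gamma)$ first forgets the points with $a(i)\equiv 0$. This step is a smooth surjection with irreducible fibers, and it does not change the curve. The remaining step has finite fibers. (In genus $0$ there is only one stratum.) So a component of a stratum has the same codimension as its image.

A Newton polygon in the above sense depends on the action, which a point of $\CM_g$ does not record. We therefore form strata and their components on the Hurwitz space. The component in \cite[Theorem 6.11]{LMPT} is likewise constructed on the Hurwitz space and then mapped to $\CM_g$.
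\end{remark}

\subsection{The Kottwitz set}

Let $\Sh$ be the reduction of the PEL-type Shimura variety attached to $\QQ[\mu_m]$ and $\cf$. Let $G$ be its group, and let $B$ be its Kottwitz set at $p$. The integer $g(\tau)=\cf(\tau)+\cf(-\tau)$ depends only on the orbit $\co$ of $\tau$, and we also denote it by $g(\co)$. We quote three facts.

\smallskip
\noindent\textbf{(K1)} The finite poset $B$ is the set of Newton polygons of principally polarized $p$-divisible groups with a $\mu_m$-action which preserves the polarization and has signature $\cf$ \cite[Theorem 4.2]{RR}, \cite[Theorem 1.6]{VW}. For $\nu\in B$, the list $\nu(\co)$ has $g(\co)$ entries.

\smallskip
\noindent\textbf{(K2)} The set $B$ has a largest element $u$, the \emph{$\mu$-ordinary} polygon. By \cite[1.2.5]{Moonen}, the entries of $u(\co)$ are
\begin{equation}\label{Eu}
\frac{\#\{\tau\in\co \mid \cf(\tau)\ge j\}}{|\co|},\qquad 1\le j\le g(\co).
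\end{equation}

\smallskip
\noindent\textbf{(K3)} Let $\length(\nu)$ be the largest $l$ for which there is a chain $\nu=\nu_0<\dots<\nu_l=u$ in $B$. Then
\[\codim(\Sh[\nu],\Sh)=\length(\nu)=\sum_{\omega}\lceil\langle\omega,u-\nu\rangle\rceil ,\]
where $\omega$ runs over the sums of the Galois orbits of absolute fundamental weights of $G_{\QQ_p}$. The first equality is due to Hamacher \cite[Theorem 1.1, Corollary 3.12]{Ham}. The second, which is used in proving the first, is Chai's formula \cite[Theorem 7.4]{Chai} as corrected in \cite[Proposition 3.11]{Ham}; see also \cite[Theorem 3.4]{Vie}.

\smallskip
We write out the last sum. For $n=g(\co)$ and $0\le j\le n$, define the \emph{gap}
\[D_\nu(\co,j)=|\co|\sum_{i\le j}\big(\nu(\co)_i-u(\co)_i\big).\]
The derived group of $G_{\QQ_p}$ has one factor for each pair $\{\co,-\co\}$ with $n>0$. If $\co\ne-\co$, its Dynkin diagram consists of $|\co|$ copies of $A_{n-1}$, and the $j$-th nodes form one Galois orbit. If $\co=\{m/2\}$, the diagram is $C_{n/2}$. In the remaining case, which we call \emph{unitary}, there are $|\co|/2$ copies of $A_{n-1}$, and the $j$-th and $(n-j)$-th nodes together form one Galois orbit. Hence
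\begin{equation}\label{Elength}
\length(\nu)=\sum_{\substack{\{\co,-\co\}\\ \co\ne-\co}}\ \sum_{0<j<g(\co)}\lceil D_\nu(\co,j)\rceil
\ +\sum_{\co=-\co}\ \sum_{0<j\le g(\co)/2}\lceil \kappa(\co,j)D_\nu(\co,j)\rceil ,
\end{equation}
where $\kappa(\co,j)=1/2$ if $\co$ is unitary and $j=g(\co)/2$, and $\kappa(\co,j)=1$ otherwise.

\subsection{Specialization and purity for nodal curves}

We quote one more fact.

\smallskip
\noindent\textbf{(K4)} For a $p$-divisible group over an integral excellent $k$-scheme, the Newton strata are locally closed, and specialization can only decrease the Newton polygon in the order $\le$ \cite[Theorem 2.3.1]{Katz}. If the polygon is not constant, then it differs from the generic one at some point of codimension $1$ \cite[Theorem 4.1]{dJO}.

\smallskip
Applying this to each $X_\co$ gives the same statements in the presence of a $\mu_m$-action.

\begin{lemma}\label{Lnodal}
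Let $S$ be a smooth irreducible variety, and let $C\to S$ be a proper flat family of connected nodal curves with $\mu_m$-action. Suppose that some fiber is a smooth cover with monodromy datum $\gamma$. Write $\nu_\eta$ for the Newton polygon of the geometric fiber at $\eta$. For every $\eta\in S$:
\begin{enumerate}
\item the fiber at $\eta$ has signature $\cf$, and $\nu_\eta\in B$;
\item every generization $\theta$ of $\eta$ satisfies $\nu_\theta\ge\nu_\eta$;
\item some generization $\theta$ of $\eta$ satisfies $\nu_\theta=\nu_\eta$ and $\codim\theta\le\length(\nu_\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $J=\Pic^0_{C/S}$ is a semi-abelian scheme \cite[9.4, Theorem 1]{BLR}. Since $p\nmid m$, the eigenspaces of its Lie algebra have constant rank. With (K1), this proves (1).

Let $R$ be the completion of $\mathcal O_{S,\eta}$. The group $J_R[p^n]$ is flat, separated and quasi-finite. So it has a unique open and closed subscheme $X_n$ which is finite over $R$ and contains the closed fiber \cite[18.5.11]{EGA}. The $X_n$ are $\mu_m$-stable subgroups with $X_n=X_{n+1}[p^n]$. Computing on the closed fiber shows that $X_n$ has order $p^{nh}$ for a fixed $h$. Thus they form a $p$-divisible group $X$ over $R$.

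At each point $\theta$ of $\Spec R$, the connected part of $X_\theta$ is the formal group of $J_\theta$, because $X_n$ is open in $J_R[p^n]$. So $\nu_\theta(\tau)$ is obtained from the corresponding list for $X_\theta$ by adjoining zeros. Both lists have constant length, so the number of zeros adjoined is independent of $\theta$. Therefore (K4) holds for the function $\theta\mapsto\nu_\theta$ on every integral closed subscheme of $\Spec R$. As $\Spec R\to\Spec\mathcal O_{S,\eta}$ is surjective, (2) follows.

Let $\theta_0$ be the generic point of $\Spec R$. As long as $\nu_{\theta_i}\ne\nu_\eta$, purity gives a point $\theta_{i+1}$ of codimension $1$ in the closure of $\theta_i$ with $\nu_{\theta_{i+1}}<\nu_{\theta_i}$. These polygons form a chain in $B$ above $\nu_\eta$, so $\nu_{\theta_i}=\nu_\eta$ for some $i\le\length(\nu_\eta)$. Since $R$ is regular, $\theta_i$ has codimension $i$. By flatness, its image in $S$ has codimension at most $i$. This proves (3).
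\end{proof}

\section{The clutching family}\label{Sfamily}

\subsection{Hypothesis (A)}\label{Sdata}

For $i=1,2$, let $\gamma_i=(m_i,N_i,a_i)$ be a monodromy datum. From now on $m=\mathrm{lcm}(m_1,m_2)$ and $d_i=m/m_i$.

\begin{definition}
The pair $\gamma_1,\gamma_2$ is \emph{admissible} if it satisfies
\[\text{hypothesis (A):}\qquad d_1a_1(N_1)+d_2a_2(1)\equiv0\bmod m.\]
In that case, let $\gamma_3=(m,N_1+N_2-2,a_3)$, where
\[a_3=\big(d_1a_1(1),\dots,d_1a_1(N_1-1),\ d_2a_2(2),\dots,d_2a_2(N_2)\big).\]
\end{definition}

The entries of $a_3$ sum to zero modulo $m$. Those coming from $a_i$ generate $d_i\ZZ/m\ZZ$, and $\gcd(d_1,d_2)=1$. So $\gamma_3$ is a monodromy datum.

\begin{notation}
Write $\CH_i$, $\cf_i$, $\Sh_i$, $B_i$, $u_i$ for the objects attached to $\gamma_i$. Set
\[c=d_1a_1(N_1),\qquad q=\gcd(m,c),\qquad \epsilon=q-d_1-d_2+1.\]
By (A), both $d_1$ and $d_2$ divide $q$. For $\tau\in\ZZ/m\ZZ$, let $\delta(\tau)=1$ if $q\tau=0$, $d_1\tau\ne0$ and $d_2\tau\ne0$, and let $\delta(\tau)=0$ otherwise. Then $\delta$ is even and constant on orbits, and $\sum_\tau\delta(\tau)=\epsilon$.

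A dagger denotes pullback along $\ZZ/m\ZZ\to\ZZ/m_i\ZZ$. By Frobenius reciprocity, inducing from $\mu_{m_i}$ to $\mu_m$ replaces a signature $\cf$ by $\cf^\dagger$ and a polygon $\nu$ by $\nu^\dagger$. For $\nu_1\in B_1$ and $\nu_2\in B_2$, define
\[(\nu_1*\nu_2)(\tau)=\nu_1^\dagger(\tau)\oplus\nu_2^\dagger(\tau)\oplus\ord^{\delta(\tau)}.\]
This is the polygon denoted by $\nu_1^{d_1}\oplus\nu_2^{d_2}\oplus\ord^\epsilon$ in \cite{LMPT} and in the introduction.
\end{notation}

\subsection{Construction of the family}

\begin{proposition}\label{Pfamily}
Assume {\rm (A)}. There are a smooth irreducible variety $S$, a function $s$ on $S$, and a proper flat family $C\to S$ of connected nodal curves with $\mu_m$-action, such that:
\begin{enumerate}
\item the open set $\{s\ne0\}$ is \'etale over $\CH_3$, and the fibers of $C$ over it are the corresponding smooth covers;
\item the divisor $\{s=0\}$ is $\CH_1\times\CH_2$, and the fiber at $(\alpha,\beta)$ has Newton polygon $\nu_\alpha*\nu_\beta$.
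\end{enumerate}
Moreover, $\cf_3=\cf_1^\dagger+\cf_2^\dagger+\delta$.
\end{proposition}

\begin{proof}
Describe a point of $\CH_1$ by placing the last marked point at $x=0$ and the others at $x=1/\alpha_i$, for $1\le i<N_1$, with $\alpha_1=0$ and $\alpha_2=1$. Describe a point of $\CH_2$ by placing the first marked point at $z=0$ and the others at $z=1/\beta_j$, for $2\le j\le N_2$, with $\beta_2=0$ and $\beta_3=1$. Let
\[S=\{(\alpha,\beta,s)\in\CH_1\times\CH_2\times\mathbb A^1 \mid s^m\alpha_i\beta_j\ne1\text{ for all }i,j\}.\]
Let $Y\subset\PP\times\PP\times S$ be the family of conics $xz=s^m$. Its sections $x=1/\alpha_i$ and $z=1/\beta_j$ are pairwise disjoint and avoid the nodes $x=z=s=0$. Define $C$ to be the normalization of $Y$ in the extension
\begin{equation}\label{Efamily}
y^m=F:=x^{c}\prod_{i}(1-\alpha_ix)^{d_1a_1(i)}\prod_{j}(1-\beta_jz)^{d_2a_2(j)}.
\end{equation}
By (A), the factor $x^c=s^{mc}z^{-c}$ equals $z^{d_2a_2(1)}$ times an $m$-th power. So the construction is symmetric in $x$ and $z$. Modulo $m$, the divisor of $F$ is the sum of the above sections with multiplicities $a_3$.

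We describe $C$ \'etale locally on $Y$, where units are $m$-th powers. Away from the nodes, $F$ is an $m$-th power times a power of a relative coordinate $w$. There $C$ is a disjoint union of covers obtained by extracting a root of $w$, so it is smooth over $S$. Near a node, $F$ is $x^c$ times a unit. There $C$ is a disjoint union of $q$ copies of the normal scheme
\[x'z'=s^q,\qquad\text{where } x=(x')^{m/q},\quad z=(z')^{m/q}.\]
Thus $C\to S$ is a proper flat family of nodal curves. The generic fiber is geometrically connected, hence so is every fiber.

For $s\ne0$, the fiber of $Y$ is a line with coordinate $1/x$. Its marked points are the $\alpha_i$ and the $1/(s^m\beta_j)$, and these include $0$, $1$, $\infty$ and $s^{-m}$. So $(\alpha,\beta,s^m)$ are coordinates on $\CH_3$. Since $p\nmid m$, this proves (1).

For $s=0$, the fiber of $Y$ is a union of two lines. Over the line $z=0$, equation \eqref{Efamily} reads $y^m=F_1^{d_1}$, where $y^{m_1}=F_1$ is an equation for $C_\alpha$. This is the curve induced from $C_\alpha$. By symmetry, the curve over the line $x=0$ is induced from $C_\beta$. The two meet in $q$ nodes, which $\mu_m$ permutes transitively. So the first homology $\Lambda$ of the dual graph fits in an exact sequence
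\[0\to\Lambda\to\ZZ[\mu_m/\mu_{m/q}]\to\ZZ[\mu_m/\mu_{m_1}]\oplus\ZZ[\mu_m/\mu_{m_2}]\to\ZZ\to0.\]
Hence $\tau$ has multiplicity $\delta(\tau)$ in $\Lambda$. The torus therefore contributes $\ord^{\delta(\tau)}$ to the Newton polygon and $\delta(\tau)$ to the signature. This proves (2), and the formula for $\cf_3$ follows from Lemma \ref{Lnodal}(1).
\end{proof}

It follows from (K1) that $\nu_1*\nu_2\in B_3$ for all $\nu_1\in B_1$ and $\nu_2\in B_2$. Indeed, take $p$-divisible groups realizing $\nu_1$ and $\nu_2$, induce them to $\mu_m$, and multiply by $T[p^\infty]\times T[p^\infty]^\vee$, where $T$ has character group $\Lambda$. The product has signature $\cf_3$.

\section{The Torelli locus and the $\mu$-ordinary stratum}\label{Sord}

\subsection{Hypothesis (B)}

\begin{definition}
The pair $\gamma_1,\gamma_2$ is \emph{balanced} if all $\tau,\tau'$ lying in a common orbit satisfy
\[\text{hypothesis (B):}\qquad \big(\cf_1^\dagger(\tau)-\cf_1^\dagger(\tau')\big)\big(\cf_2^\dagger(\tau)-\cf_2^\dagger(\tau')\big)\ge0 .\]
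\end{definition}

\begin{proposition}[{\cite[Proposition 4.4]{LMPT}}]\label{Pbalanced}
An admissible pair is balanced if and only if $u_3=u_1*u_2$.
\end{proposition}

\begin{proof}
Formula \eqref{Eu}, applied to $\cf_i^\dagger$, gives $u_i^\dagger$. This is because an orbit modulo $m$ maps onto an orbit modulo $m_i$ with fibers of equal size. Applied to $\delta$, with $g=2\delta$, it gives $\ord^{\delta}$.

Number an orbit $\co=\{\tau_1,\dots,\tau_h\}$ so that a given function $\cf$ is non-increasing. Then \eqref{Eu} says that the slopes $0,\frac1h,\dots,\frac{h-1}h,1$ occur with multiplicities
\begin{equation}\label{Emult}
g(\co)-\cf(\tau_1),\quad \cf(\tau_1)-\cf(\tau_2),\quad\dots,\quad \cf(\tau_{h-1})-\cf(\tau_h),\quad \cf(\tau_h).
\end{equation}
These are linear in $\cf$. Under (B), a numbering which sorts $\cf_3=\cf_1^\dagger+\cf_2^\dagger+\delta$ also sorts each of the three summands. So the multiplicities add, and $u_3=u_1*u_2$.

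For the converse, which we will not need, suppose that the multiplicities add. By \eqref{Emult}, the decreasing rearrangement of $\cf_1^\dagger+\cf_2^\dagger$ on $\co$ is the sum of those of $\cf_1^\dagger$ and $\cf_2^\dagger$. Comparing sums of squares shows that $\sum_{\tau\in\co}\cf_1^\dagger(\tau)\cf_2^\dagger(\tau)$ attains the maximum in the rearrangement inequality. If $\tau,\tau'$ violated (B), exchanging $\cf_1^\dagger(\tau)$ and $\cf_1^\dagger(\tau')$ would increase this sum.
\end{proof}

\subsection{The first main result}

\begin{theorem}[{\cite[Theorem 4.5]{LMPT}}]\label{Tord}
Assume {\rm (A)} and {\rm (B)}. If $\CH_1[u_1]$ and $\CH_2[u_2]$ are non-empty, then so is $\CH_3[u_3]$.
\end{theorem}

\begin{proof}
By Propositions \ref{Pfamily} and \ref{Pbalanced}, some point of $S$ has polygon $u_1*u_2=u_3$. This is the largest element of $B_3$. By Lemma \ref{Lnodal}(1) and (2), it is also the polygon at the generic point of $S$, where $s\ne0$.
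\end{proof}

\subsection{Infinite clutching in the $\mu$-ordinary case}

For a monodromy datum $\gamma=(m,N,a)$, let $\gamma^{(n)}=(m,nN,(a,\dots,a))$.

\begin{corollary}[{\cite[Theorem 1.2]{LMPT}}]\label{Cord}
Suppose that $\CH(\gamma)[u]$ is non-empty. For every $n\ge1$, the $\mu$-ordinary polygon of $\gamma^{(n)}$ is $u^n\oplus\ord^{(m-1)(n-1)}$, and it occurs for a smooth cover over $k$ with monodromy datum $\gamma^{(n)}$.
\end{corollary}

\begin{proof}
For $n\ge2$, form $\gamma_1$ by adding a last entry $0$ to $\gamma^{(n-1)}$, and $\gamma_2$ by adding a first entry $0$ to $\gamma$. This pair is admissible, with $\gamma_3=\gamma^{(n)}$, $q=m$ and $\epsilon=m-1$. By induction, $\cf_1=(n-1)\cf+(n-2)\delta$, while $\cf_2=\cf$. So the pair is balanced, and Proposition \ref{Pbalanced} and Theorem \ref{Tord} give the inductive step.
\end{proof}

\section{The Torelli locus and the non $\mu$-ordinary strata}\label{Snonord}

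In this section $m_1\mid m_2$. Thus $m=m_2$, $d_2=1$, and $\epsilon=d_1(r-1)$ with $r=\gcd(m_1,a_1(N_1))$.

\subsection{Hypothesis (C)}

\begin{definition}
The ordered pair $\gamma_1,\gamma_2$ is \emph{compatible} if it satisfies hypothesis (C): for each orbit $\co$ with $u_2(\co)$ non-empty, no entry of $u_1^\dagger(\co)$ lies strictly between the smallest and the largest entry of $u_2(\co)$.
\end{definition}

\begin{proposition}[cf.\ {\cite[Proposition 6.8]{LMPT}}]\label{Plength}
Assume {\rm (A)}, {\rm (B)} and {\rm (C)}. Then $\length(u_1*\nu)=\length(\nu)$ for every $\nu\in B_2$.
\end{proposition}

\begin{proof}
Let $b=u_1*\nu$, and recall that $u_3=u_1*u_2$. We compare the terms of \eqref{Elength} for $b$ and for $\nu$ which belong to one orbit $\co$. If $u_2(\co)$ has at most one distinct entry, then $\nu(\co)=u_2(\co)$ and both gaps vanish.

Otherwise, let $\lambda^-<\lambda^+$ be the extreme entries of $u_2(\co)$. Since $\nu\le u_2$, the entries of $\nu(\co)$ lie in $[\lambda^-,\lambda^+]$. By (C), the list $u_1^\dagger(\co)\oplus\ord^{\delta(\co)}$ splits into a list $v^-$ of entries $\le\lambda^-$ and a list $v^+$ of entries $\ge\lambda^+$. So, in non-decreasing order,
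\[u_3(\co)=(v^-,\,u_2(\co),\,v^+),\qquad b(\co)=(v^-,\,\nu(\co),\,v^+).\]
Hence $D_b(\co,\cdot)$ is $D_\nu(\co,\cdot)$, shifted by the length of $v^-$ and extended by zero. If $\co=-\co$, then $\lambda\mapsto1-\lambda$ exchanges $v^-$ and $v^+$, so the shift takes midpoint to midpoint. In all cases, \eqref{Elength} has the same non-zero terms for $b$ as for $\nu$.
\end{proof}

\subsection{The second main result}

\begin{theorem}[{\cite[Theorem 6.11]{LMPT}}]\label{Tmain}
Assume that $m_1\mid m_2$ and that {\rm (A)}, {\rm (B)} and {\rm (C)} hold. Let $\nu\in B_2$ and $b=u_1*\nu=u_1^{d_1}\oplus\nu\oplus\ord^\epsilon$. Suppose that $\CH_1[u_1]$ is non-empty, and that $\CH_2[\nu]$ has an irreducible component $\Gamma_2$ with
\[\codim(\Gamma_2,\CH_2)=\codim(\Sh_2[\nu],\Sh_2).\]
Then $\CH_3[b]$ is non-empty and has an irreducible component $\Gamma_3$ with
\[\codim(\Gamma_3,\CH_3)=\codim(\Sh_3[b],\Sh_3).\]
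\end{theorem}

\begin{proof}
Let $l=\codim(\Gamma_2,\CH_2)$. By (K3) and Proposition \ref{Plength},
\[l=\length(\nu)=\length(b)=\codim(\Sh_3[b],\Sh_3).\]
Take the family of Proposition \ref{Pfamily}, and let $\eta\in S$ be the generic point of $\CH_1\times\Gamma_2\subset\{s=0\}$. Then $\codim\eta=l+1$. The generic polygon on $\CH_1$ is $u_1$, so $\nu_\eta=b$. Among the generizations of $\eta$ with polygon $b$, choose one, $\theta$, of least codimension. Lemma \ref{Lnodal}(3) gives $\codim\theta\le l$.

We claim that $\eta$ is a generic point of $\overline{\{\theta\}}\cap\{s=0\}$. Let $\eta'$ be a point of this set which specializes to $\eta$. It lies between $\theta$ and $\eta$, so $\nu_{\eta'}=b$ by Lemma \ref{Lnodal}(2). Its image in $\CH_1$ is the generic point, and its image $\beta$ in $\CH_2$ specializes to the generic point of $\Gamma_2$. Thus $u_1*\nu_\beta=u_1*\nu$, and so $\nu_\beta=\nu$. As $\Gamma_2$ is a component of $\CH_2[\nu]$, we get $\beta\in\Gamma_2$. Hence $\eta'\in\CH_1\times\Gamma_2$ and $\eta'=\eta$, as claimed.

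By Krull's principal ideal theorem, $\eta$ has codimension at most $1$ in $\overline{\{\theta\}}$. Therefore $\codim\theta=l$. In particular $\theta\ne\eta$, so the claim shows that $s(\theta)\ne0$. By its choice, $\theta$ is a generic point of the stratum of $b$ in $\{s\ne0\}$. \'Etale maps preserve codimension and lift generizations, so the image of $\theta$ is a generic point of $\CH_3[b]$ of codimension $l$.
\end{proof}

\begin{remark}
Hypotheses (B) and (C) enter only through the equality $\length(b)=\length(\nu)$. So the theorem remains true if they are replaced by this equality, as noted in \cite[Remark 6.12]{LMPT}.
\end{remark}

\subsection{Infinite clutching in the non $\mu$-ordinary case}

\begin{corollary}[cf.\ {\cite[Corollary 6.15]{LMPT}}]\label{Cnonord}
Suppose that $\CH(\gamma)[u]$ is non-empty and that each $u(\co)$ has at most two distinct entries. Suppose that $\CH(\gamma)[\nu]$ has an irreducible component of codimension $\codim(\Sh[\nu],\Sh)$. Then, for every $n\ge1$, some smooth cover over $k$ with monodromy datum $\gamma^{(n)}$ has Newton polygon $u^{n-1}\oplus\nu\oplus\ord^{(m-1)(n-1)}$.
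\end{corollary}

\begin{proof}
For $n\ge2$, take the admissible, balanced pair from the proof of Corollary \ref{Cord}. By that corollary, $\CH_1[u_1]$ is non-empty, and each entry of $u_1(\co)$ is $0$, $1$, or an extreme entry of $u_2(\co)=u(\co)$. So (C) holds. Adding an entry $0$ to $\gamma$ preserves the codimension hypothesis, by Remark \ref{Rimage}. Now apply Theorem \ref{Tmain}.
\end{proof}

\end{document}
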